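\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\RR}{\mathcal R}
\newcommand{\SSS}{\mathcal S}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\fin}{\hfill\rule{2.5mm}{2.5mm}}

\newtheorem{theor}{Theorem}
\newtheorem{propo}[theor]{Proposition}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}

\title{\bf A short proof of the classification of characteristic blow-up
points for the semilinear wave equation on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small\noindent{\bf Abstract}: We study blow-up for
$\partial_t^2u=\partial_x^2u+|u|^{p-1}u$, $p>1$. Merle and Zaag proved that at
a characteristic point the solution splits, in selfsimilar variables, into at
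least two solitons with alternating signs and logarithmically growing
distances. We give a short, self-contained proof of their theorem. We first
deduce from d'Alembert's formula that a point is non characteristic unless some
soliton escapes to the boundary of the light cone. We then obtain the motion of
the solitons from the square integrability in time of the gradient of the
energy. The unstable modes and the regularity theory of the blow-up graph play
no role.}

\section{Introduction}

\subsection{The blow-up graph and known results}

This paper is about real solutions of the Cauchy problem
\begin{equation}\label{equ}
\partial_t^2u=\partial_x^2u+f(u),\qquad (u,\partial_tu)(0)=(u_0,u_1),
\qquad f(u)=|u|^{p-1}u,
\end{equation}
where $x\in\R$, $p>1$, and $(u_0,u_1)$ is uniformly locally in
$H^1\times L^2$. We write
\[
\alpha=\frac2{p-1},\qquad\mbox{so that}\quad p\alpha=\alpha+2 .
\]
Let $\Delta(x,t)=\{(x',t')\;|\;0\le t'<t-|x'-x|\}$ be the backward light cone
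with vertex $(x,t)$, and let $u_L$ be the free wave with data $(u_0,u_1)$, which
is continuous. A solution in a cone is a locally bounded function satisfying
d'Alembert's formula
\begin{equation}\label{duh}
u(x,t)=u_L(x,t)+\frac12\iint_{\Delta(x,t)}f(u).
\end{equation}
This is the usual notion of finite energy solution: $u$ is unique, and
$(u,\partial_tu)$ is continuous in time with values in $H^1\times L^2$, locally
in the cone. The union $D$ of the cones in which a solution exists is the
maximal influence domain (see Alinhac \cite{A}). For a blow-up solution,
\[
D=\{(x,t)\;|\;0\le t<T(x)\},
\]
with $T$ positive, finite and $1$-Lipschitz. One calls $x_0$ {\it non
characteristic}, and writes $x_0\in\RR$, if $D$ contains
$\{t_0\le t<T(x_0)-\delta_0|x-x_0|\}$ for some $\delta_0\in(0,1)$ and
$t_0<T(x_0)$. Otherwise $x_0$ is {\it characteristic}, and one writes
$x_0\in\SSS$.

\medskip

Near $(x_0,T(x_0))$ the solution is described in the selfsimilar variables
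\begin{equation}\label{defw}
w_{x_0}(y,s)=(T(x_0)-t)^{\alpha}u(x,t),\qquad y=\frac{x-x_0}{T(x_0)-t},
\qquad s=-\log(T(x_0)-t).
\end{equation}
With $\rho=(1-y^2)^\alpha$ and
$\LL w=\rho^{-1}\partial_y(\rho(1-y^2)\partial_yw)$, the equation for $|y|<1$
reads
\begin{equation}\label{eqw}
\partial_s^2w=\LL w-\alpha(\alpha+1)w+f(w)-(2\alpha+1)\partial_sw
-2y\partial_y\partial_sw .
\end{equation}
Antonini and Merle \cite{AM} found that it has the Lyapunov functional
\[
E(w)=\int_{-1}^1\Big(\frac12(\partial_sw)^2+\frac12(1-y^2)(\partial_yw)^2
+\frac{\alpha(\alpha+1)}2w^2-\frac{|w|^{p+1}}{p+1}\Big)\rho\,dy .
\]
The associated norm and the stationary solutions (or solitons) are
\begin{gather*}
\|(r_1,r_2)\|_\HH^2=\int_{-1}^1\big(r_1^2+(1-y^2)(r_1')^2+r_2^2\big)\rho\,dy,\\
\kappa(d,y)=\kappa_0\frac{(1-d^2)^{\alpha/2}}{(1+dy)^\alpha},\qquad |d|<1,
\qquad \kappa_0=(\alpha(\alpha+1))^{\alpha/2}.
\end{gather*}

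Caffarelli and Friedman \cite{CF1,CF2} gave conditions on the data under which
$\SSS=\emptyset$. For general data, Merle and Zaag showed in \cite{MZ07} that
$w_{x_0}$ converges to one soliton if $x_0\in\RR$, and approaches a decoupled
sum of $k\ge0$ signed solitons if $x_0\in\SSS$. They proved in \cite{MZ08} that
$\RR$ is open and that $T$ is $C^1$ there. In \cite{MZ12} they exhibited
characteristic points and classified the behavior at such points. Later, they
showed that these points are isolated \cite{MZiso}, and C\^ote and Zaag
\cite{CZ} showed that each $k\ge2$ occurs. See Azaiez, Jendrej and Zaag
\cite{AJZ} for complex solutions, and \cite{Z} for a survey.

\subsection{Behavior of the solution at a characteristic point}

Our aim is a new proof of the main result of \cite{MZ12} (Theorem 6 there).

\begin{theor}[Merle and Zaag: the solitons at a characteristic point]
\label{main}
Let $u$ be a blow-up solution of \eqref{equ} and $x_0\in\SSS$. There are an
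integer $k\ge2$, a sign $e_1=\pm1$ and continuous functions
$d_i(s)=-\tanh\zeta_i(s)$ such that, as $s\to\infty$,
\begin{equation}\label{profile}
\Big\|\Big(w_{x_0}(s)-e_1\sum_{i=1}^k(-1)^{i+1}\kappa(d_i(s),\cdot),\;
\partial_sw_{x_0}(s)\Big)\Big\|_\HH\to0,\qquad E(w_{x_0}(s))\to kE(\kappa_0).
\end{equation}
Furthermore, there is $C_0>0$ such that for $i=1,\dots,k$ and all large $s$,
\begin{equation}\label{centers}
\Big|\zeta_i(s)-\Big(i-\frac{k+1}2\Big)\frac{p-1}2\log s\Big|\le C_0 .
\end{equation}
\end{theor}
{\bf Remark}: The proof shows that the difference in \eqref{centers} has a limit
as $s\to\infty$. This refinement is due to C\^ote and Zaag \cite{CZ}.

\medskip

The hypothesis $x_0\in\SSS$ enters only through part (ii) of the next statement.

\begin{propo}[The solution near the boundary of the light cone]\label{geo}
Let $u$ be a blow-up solution of \eqref{equ} and $x_0\in\R$.\\
(i) For all $x\ne x_0$, $T(x)>T(x_0)-|x-x_0|$.\\
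(ii) If $(1-y^2)^{\alpha/2}w_{x_0}(y,s)\to0$ as $(|y|,s)\to(1,\infty)$, then
$x_0\in\RR$.
\end{propo}
{\bf Remark}: In \cite{MZ12}, part (i) comes at the end, as a consequence of the
soliton dynamics. Here the whole proposition is proved before any soliton
appears.

\subsection{The method and its relation to earlier work}

The proof in \cite{MZ12} starts from the decomposition of \cite{MZ07}. For
$k\ge2$, it bounds the remainder at each time by splitting it along the spectrum
of a non self-adjoint operator, and derives a Toda system for the centers. From
this it deduces that the blow-up graph has a corner. The corner, the trapping
theorem of \cite{MZ07} and the regularity theorem of \cite{MZ08} then show that
$\SSS$ has an empty interior, and finally that $k\ne0,1$. The paper \cite{AJZ}
follows the same scheme. We use none of these results, and we reprove the
decomposition. Two observations account for the gain.

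\medskip

- The cases $k=0$ and $k=1$ are a linear matter. In null coordinates $a,b$,
equation \eqref{equ} is a wave equation with a potential of size $1/(ab)$. Away
from the solitons the constant in this bound is small. A Gronwall inequality then
controls $u$ up to the boundary of the cone, and Picard iteration extends it to
a wider cone.

\medskip

- No rate of decay is needed for the remainder. It enters the equations of the
centers only quadratically or through a total derivative, so it is enough that
it be square integrable in time. This follows from the dissipation and from the
invertibility of the linearized {\it stationary} operator modulo translations.

\medskip

Several tools are borrowed. The variable $\xi=\mathrm{artanh}\,y$ comes from
\cite{MZ07}. In this variable \eqref{eqw} resembles the damped Klein--Gordon
equation, for which C\^ote, Martel and Yuan \cite{CMY} proved the analogue of
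\eqref{profile}--\eqref{centers} when $p>2$, by controlling the unstable modes.
The uniform bound of Section \ref{secbound} is known from \cite{MZ03,MZ07}; our
proof adapts an argument of Cazenave \cite{C}, as presented in \cite{CMY}. The
extraction of solitons is the concentration-compactness argument of Lions
\cite{L}, applied to damped waves by Feireisl \cite{F}. The multiplier that gives
square integrability is that of Haraux and Jendoubi \cite{HJ}. Correcting the
centers by a momentum term is a standard device (see \cite{CMY}). For the Toda
system, we use partial centers of mass as in \cite{MZ12}, and a variant of the
maximum principle of \cite{CZ}, with the same weights.

\medskip

Section \ref{sec2} contains the estimates in the light cone and the proof of
Proposition \ref{geo}. Section \ref{sec3} describes $w_{x_0}$ for large $s$ at an
arbitrary point $x_0$. Theorem \ref{main} is deduced in Section \ref{sec4}. One
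time-independent lemma on sums of solitons is proved in the appendix.

\section{Estimates in the backward light cone}\label{sec2}

In this section and the next, $x_0\in\R$ is arbitrary and $T_0=T(x_0)$. Constants
may depend on $p$, $u$ and $x_0$.

\subsection{The equation in the $\xi$ variable}

Given $0<T_*\le T_0$, define $w$ by \eqref{defw} with $T_*$ in place of $T(x_0)$,
and set
\[
y=\tanh\xi,\qquad m=1-y^2=\cosh^{-2}\xi,\qquad W(\xi,s)=m^{\alpha/2}w(y,s).
\]
We denote by $\ip\cdot\cdot$ and $\|\cdot\|$ the product and norm of $L^2(\R)$.
We put $\|v\|_{H^1}^2=\|v'\|^2+\alpha^2\|v\|^2$ and give $H^{-1}$ the dual norm.
If $\bar r(\xi)=m^{\alpha/2}r(y)$, then
\[
m^{1+\alpha/2}\partial_yr=\bar r'+\alpha y\bar r,\qquad
m^{1+\alpha/2}\big(\LL r-\alpha(\alpha+1)r\big)=\bar r''-\alpha^2\bar r .
\]
Therefore \eqref{eqw} becomes
\begin{equation}\label{eqW}
mW_{ss}+BW_s=G(W),\quad\mbox{where}\quad G(W)=W_{\xi\xi}-\alpha^2W+f(W),\quad
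B=2\alpha+2y\partial_\xi+m .
\end{equation}
Since $\partial_\xi y=m$, the adjoint of $B$ is $B^*=2\alpha-2y\partial_\xi-m$,
and
\begin{equation}\label{B}
\ip v{B^*v}=2\alpha\|v\|^2,\qquad \|B^*v\|\le C\|v\|_{H^1}.
\end{equation}
For $r\in H^1(-1,1)$, an integration by parts gives
\begin{equation}\label{iso}
\int_{-1}^1\big((1-y^2)(r')^2+\alpha(\alpha+1)r^2\big)\rho\,dy
=\|\bar r\|_{H^1}^2 .
\end{equation}
So, if $(w,\partial_sw)(s)\in H^1\times L^2(-1,1)$, then
$\|(w,\partial_sw)(s)\|_\HH^2$ is comparable to the quantity $N(s)$ below, and
\begin{equation}\label{N}
N(s)=\|W\|_{H^1}^2+\|\sqrt m\,W_s\|^2,\qquad
E(s):=E(w(s))=\frac12N(s)-\frac1{p+1}\int|W|^{p+1}.
\end{equation}

\begin{lem}[Two identities]\label{lemid}
Assume that the closure of $\Delta(x_0,T_*)$, minus its vertex, lies in $D$. On
bounded intervals of $s$, we have $W\in C(H^1)$, $\sqrt m\,W_s\in C(L^2)$,
$W_s\in L^2(L^2)$ and
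\begin{equation}\label{diss}
E'(s)=-2\alpha\|W_s\|^2 .
\end{equation}
Moreover, if $v\in C(H^1)$ and $v_s\in L^2(L^2)$, then
\begin{equation}\label{mult}
\frac d{ds}\ip{mW_s}v=\ip{G(W)}v-\ip{W_s}{B^*v}+\ip{mW_s}{v_s}.
\end{equation}
Both identities hold in the sense of absolutely continuous functions.
\end{lem}
{\it Proof}: By assumption, $(w,\partial_sw)$ is continuous with values in
$H^1\times L^2(-1,1)$, which gives the first two claims. Identity \eqref{diss} is
the one of \cite{AM}. To check it, mollify $u$ in $x$. The corresponding $W$ is
$C^2$, decays exponentially with its derivatives, and solves \eqref{eqW} with
$f(W)$ replaced by a source $S$ which tends to the original $f(W)$ in $C(L^2)$.
Multiplying by $W_s$ and using \eqref{B}, we get
$\frac12N'+2\alpha\|W_s\|^2=\ip S{W_s}$. Applied to the difference of two
mollifications, this shows that $W_s$ converges in $L^2(L^2)$, and \eqref{diss}
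follows in the limit. Finally, \eqref{eqW} gives
$\partial_s(mW_s)\in L^2(H^{-1})$, and \eqref{mult} is the product rule.\fin

\medskip

We shall use \eqref{mult} three times: with $v=W$, with
$v=(\alpha^2-\partial_\xi^2)^{-1}G(W)$, and with $v$ the derivative of a soliton.

\subsection{A uniform bound}\label{secbound}

\begin{prop}[Boundedness in selfsimilar variables]\label{bound}
For $T_*=T_0$ and all $s\ge-\log T_0$,
\[
\|W(s)\|_{L^\infty}+\|(w,\partial_sw)(s)\|_\HH\le C .
\]
\end{prop}
{\it Proof}: It is enough to prove that $N(s)\le C$ for $s\ge s_*=-\log T_*$,
uniformly in $T_*\in[T_0/2,T_0)$. Indeed, $H^1\subset L^\infty$, and one may then
let $T_*\to T_0$ at fixed $t$, using Fatou's lemma for the $\HH$ norm.

For such $T_*$, we have $N(s_*)\le C$ uniformly. The closed cone, vertex
included, is a compact subset of $D$, so $N(s)\to0$ as $s\to\infty$ by
\eqref{defw}. Thus \eqref{diss} gives
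\begin{equation}\label{E0}
0\le E(s)\le C,\qquad \int_{s_*}^\infty\|W_s\|^2ds\le C .
\end{equation}
Let $P=\ip{mW_s}W$, so that $|P|\le CN$. By \eqref{N},
$\ip{G(W)}W\ge\frac{p-1}2N-(p+1)E$. Hence \eqref{mult} with $v=W$, together with
\eqref{B} and \eqref{E0}, yields
\begin{equation}\label{vir}
P'\ge\frac{p-1}4N-h\ge c|P|-h,\qquad\mbox{where }h=C(1+\|W_s\|^2),\quad c>0 .
\end{equation}
Integrating $(e^{-cs}P)'\ge-e^{-cs}h$ on $(s,\infty)$ gives $P\le C$. Integrating
$(e^{cs}P)'\ge-e^{cs}h$ on $(s_*,s)$ gives $P\ge-C$. Going back to \eqref{vir},
we get $\int_s^{s+1}N\le C$. With \eqref{E0}, this bounds $W$ in $H^1$ of the
strip $\R\times(s,s+1)$, hence in $L^{p+1}$ and $L^{2p}$ of the strip by the
Sobolev inequality in two dimensions. Therefore
\[
\int|W(s)|^{p+1}\le\int_s^{s+1}\!\!\int\big(|W|^{p+1}+(p+1)|W|^p|W_s|\big)\le C,
\]
and $N(s)\le C$ by \eqref{N} and \eqref{E0}.\fin

\medskip

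From now on, $T_*=T_0$ and $w=w_{x_0}$.

\subsection{A criterion for non characteristic points}

We now prove Proposition \ref{geo}. Let
\[
a=\tfrac12(T_0-t)(1-y),\qquad b=\tfrac12(T_0-t)(1+y)
\]
be the null coordinates centered at $(x_0,T_0)$. The cone
$\Omega_0=\Delta(x_0,T_0)$ is the triangle $\{a,b>0,\;a+b\le T_0\}$. The backward
cone of its point $(a,b)$ is $\Omega_0\cap\{a'>a,\;b'>b\}$, and
$\frac12dx\,dt=da\,db$. Since $W=(4ab)^{\alpha/2}u$,
\begin{equation}\label{pot}
|f(u)|=\frac{|W|^{p-1}}{4ab}\,|u| .
\end{equation}
The proposition rests on two lemmas.

\begin{lem}[A Gronwall inequality]\label{gron}
Let $\mu,\nu>0$ and $0\le M<\mu\nu$. If
\[
|f(u)|\le\frac M{ab}|u|+M'a^{-\mu-1}b^{-\nu-1}\quad\mbox{in }\Omega_0
\]
for some constant $M'$, then $|u|\le Ca^{-\mu}b^{-\nu}$ in $\Omega_0$.
\end{lem}

\begin{lem}[Extension to a wider cone]\label{ext}
Any $x_0\in\R$ such that $\sup_s\int_{-1}^1|w_{x_0}(y,s)|^pdy<\infty$ is non
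characteristic.
\end{lem}
We first show how they imply the proposition.

\medskip

\noindent{\it Proof of Proposition \ref{geo}}:
(i) By \eqref{pot} and Proposition \ref{bound}, Lemma \ref{gron} applies with
$M'=0$, $\nu=\frac1{2p}$ and $\mu$ large. Thus $|u|^p\le Ca^{-p\mu}b^{-1/2}$ in
$\Omega_0$.

Suppose that $T(x_1)=T_0-|x_1-x_0|$ for some $x_1\ne x_0$, say $x_1<x_0$. Being
$1$-Lipschitz, $T$ has slope $1$ on $[x_1,x_0]$. Take $x_2\in(x_1,x_0)$. The cone
$\Delta(x_2,T(x_2))$ is $\Omega_0\cap\{a>x_0-x_2\}$. There we have
$|u|^p\le Cb^{-1/2}$, so the integrals of $|u|^p$ over its sections
$\{t=\mbox{const}\}$ are bounded. Lemma \ref{ext} gives $x_2\in\RR$, which is
impossible since $T$ has slope $1$ on $[x_1,x_2]$.

\medskip

(ii) Fix $0<\mu<\min(\alpha,\frac1p)$, $\nu=\alpha-\mu$ and $0<M<\mu\nu$. By
assumption, there are $A$ and $s_1$ such that $|W|^{p-1}\le4M$ when $|\xi|\ge A$
and $s\ge s_1$. In the rest of the cone $w$ is bounded: for $|\xi|\le A$ by
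Proposition \ref{bound}, and for $s\le s_1$ by (i). So, in all of $\Omega_0$,
\[
|f(u)|\le\frac M{ab}|u|+C(a+b)^{-\alpha-2}
\le\frac M{ab}|u|+Ca^{-\mu-1}b^{-\nu-1}.
\]
Lemma \ref{gron} gives $|w|\le C(1-y)^{-\mu}(1+y)^{-\nu}$. The same holds with
$\mu$ and $\nu$ exchanged, hence $|w|\le C(1-|y|)^{-\mu}$. Since $p\mu<1$, Lemma
\ref{ext} applies.\fin

\medskip

\noindent{\it Proof of Lemma \ref{gron}}: Let $X_\epsilon$ be the maximum of
$a^\mu b^\nu|u|$ on the compact set $\Omega_0\cap\{a,b\ge\epsilon\}$. As $u_L$ is
bounded on $\Omega_0$ and
\[
\int_a^\infty\!\!\int_b^\infty(a')^{-\mu-1}(b')^{-\nu-1}db'\,da'
=\frac{a^{-\mu}b^{-\nu}}{\mu\nu},
\]
formula \eqref{duh} gives $X_\epsilon\le C+(MX_\epsilon+M')/(\mu\nu)$. Since
$M<\mu\nu$, this bounds $X_\epsilon$ independently of $\epsilon$.\fin

\medskip

\noindent{\it Proof of Lemma \ref{ext}}: For $0<\eta\le1$, let
\[
\Omega_\eta=\{0\le t<T_0,\;|x-x_0|<(1+\eta)(T_0-t)\},\qquad
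\Sigma=\Omega_\eta\setminus\Omega_0 .
\]
The set $\Omega_\eta$ contains the backward cone of each of its points. By
assumption, the integral of $|u|^p$ over the section of $\Omega_0$ at time $t$ is
at most $C(T_0-t)^{-\alpha-1}$. Therefore
\[
v_0(x,t)=u_L(x,t)+\frac12\iint_{\Delta(x,t)\cap\Omega_0}f(u)
\]
satisfies $|v_0|\le M_0(T_0-t)^{-\alpha}$ on $\Omega_\eta$, with $M_0$
independent of $\eta$. Consider on $\Sigma$ the equation
\[
v(x,t)=v_0(x,t)+\frac12\iint_{\Delta(x,t)\cap\Sigma}f(v),
\]
in the ball of radius $2M_0$ for the norm $\sup_\Sigma(T_0-t)^\alpha|v|$. The
section of $\Sigma$ at time $t$ has length $2\eta(T_0-t)$. So, on this ball, the
integral term has norm at most $\eta(2M_0)^p/\alpha$ and Lipschitz constant at
most $\eta p(2M_0)^{p-1}/\alpha$. For small $\eta$ there is a fixed point $v$.
The function equal to $u$ on $\Omega_0$ and to $v$ on $\Sigma$ is bounded by
$2M_0(T_0-t)^{-\alpha}$ and satisfies \eqref{duh} on $\Omega_\eta$. Hence
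$\Omega_\eta\subset D$ and $x_0\in\RR$.\fin

\section{Behavior of $w_{x_0}$ for large $s$}\label{sec3}

By (i) of Proposition \ref{geo}, Lemma \ref{lemid} applies with $T_*=T_0$.
Proposition \ref{bound} bounds $N$, hence $E$, so that
\begin{equation}\label{start}
N(s)\le C,\qquad\int^\infty\|W_s\|^2ds<\infty .
\end{equation}
In the $\xi$ variable, the soliton $\kappa(-\tanh\zeta,\cdot)$ becomes
$Q(\cdot-\zeta)$, where
\[
Q(\xi)=\kappa_0\cosh^{-\alpha}\xi,\qquad Q''-\alpha^2Q+Q^p=0,\qquad
E(\kappa_0)=\Big(\frac12-\frac1{p+1}\Big)\|Q\|_{H^1}^2>0 .
\]
The first integral of the ODE $G(v)=0$ shows that its solutions in $H^1$ are $0$
and the translates of $\pm Q$. Each derivative of $Q$ is bounded by a multiple
of $Q$. We fix an odd function $Z\in C_c^\infty(\R)$ with $\ip{Q'}Z=1$, and set
$\delta=\frac13\min(1,p-1)$. Given $k\ge0$, signs $e_i$ and centers
$\zeta_1<\dots<\zeta_k$, we write
\[
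Q_i=Q(\cdot-\zeta_i),\qquad Z_i=Z(\cdot-\zeta_i),\qquad K=\sum_{i=1}^ke_iQ_i,
\qquad J=\sum_{i=1}^{k-1}e^{-\alpha(\zeta_{i+1}-\zeta_i)}.
\]
Empty sums are zero; in particular $J=0$ if $k\le1$. The interaction of two
solitons is given by the odd function
\begin{equation}\label{Phi}
\Phi(\ell)=\int Q^p(\xi)Q'(\xi-\ell)\,d\xi,\qquad
\Phi(\ell)\sim c_0e^{-\alpha\ell}\mbox{ as }\ell\to+\infty .
\end{equation}
Here $c_0=\alpha2^\alpha\kappa_0\int Q^pe^{\alpha\xi}d\xi>0$, by dominated
convergence, since $e^{\alpha\ell}|Q'(\xi-\ell)|\le Ce^{\alpha\xi}$.

\medskip

This section establishes the following three statements.

\begin{prop}[Decomposition into solitons]\label{dec}
There are $k\ge0$, constant signs $e_i$ and $C^1$ functions
$\zeta_1(s)<\dots<\zeta_k(s)$, defined for large $s$, such that $q=W-K$ satisfies
\begin{equation}\label{conv}
\|q\|_{H^1}+\|\sqrt m\,W_s\|+J\to0,\qquad E(s)\to kE(\kappa_0)
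\qquad\mbox{as }s\to\infty .
\end{equation}
Moreover, for some function $g\ge0$ with $\int^\infty g(s)\,ds<\infty$,
\begin{equation}\label{quad}
\|q\|_{H^1}^2+\|W_s\|^2+\sum_i|\zeta_i'|^2\le C(g+J^{1+\delta}).
\end{equation}
\end{prop}

\begin{prop}[Equations for the centers]\label{ode}
Let $k\ge1$ and $\beta=2\alpha\|Q'\|^2$. There are locally absolutely continuous
functions $z_i(s)=\zeta_i(s)+o(1)$ such that, for almost all large $s$,
\begin{equation}\label{toda}
\beta z_i'=\sum_{j\ne i}e_ie_j\Phi(\zeta_j-\zeta_i)+O(J^{1+\delta}).
\end{equation}
\end{prop}

\begin{prop}[Signs and positions]\label{pos}
Let $k\ge1$. For each $i$, $e_i=(-1)^{i+1}e_1$, and
$\zeta_i(s)-\big(i-\frac{k+1}2\big)\frac1\alpha\log s$ has a finite limit as
$s\to\infty$.
\end{prop}
We begin with the last one, taking the other two for granted. Those are proved
in Subsections \ref{subdec} and \ref{subode}.

\subsection{Large time behavior of the centers}

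{\it Proof of Proposition \ref{pos}}: If $k=1$, then \eqref{toda} says that $z_1$
is constant, so $\zeta_1$ converges. Let $k\ge2$. For $1\le i\le k-1$, set
\[
\sigma_i=-e_ie_{i+1},\qquad F_i=\frac{\alpha c_0}\beta e^{-\alpha(z_{i+1}-z_i)},
\]
and put $F_0=F_k=0$, $\sigma_0=\sigma_k=1$. Then $\sum F_i$ is comparable to $J$.
Let $\bar z=\frac1k\sum z_i$. From \eqref{toda}, \eqref{Phi} and the oddness of
$\Phi$,
\begin{equation}\label{toda2}
\alpha z_i'=\sigma_{i-1}F_{i-1}-\sigma_iF_i+o(J),\qquad
\bar z'=O(J^{1+\delta}).
\end{equation}

{\bf Step 1: The signs alternate.} For $1\le i\le k-1$, let
\[
X_i=\alpha\sum_{j\le i}(\bar z-z_j)=\frac\alpha k\sum_{j\le i<l}(z_l-z_j).
\]
Each $X_i$ is comparable to $z_k-z_1$, which tends to $+\infty$. By
\eqref{toda2}, $X_i'=\sigma_iF_i+o(J)$. Therefore $I=\int_{s_0}^s\sum_jF_j$ tends
to $+\infty$ (here $s_0$ is a fixed large time), and
\[
\sigma_i\int_{s_0}^sF_i=X_i+o(I).
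\]
Summing the absolute values, we get $I\le\sum_jX_j+o(I)$. As the $X_j$ are
comparable, $X_i\ge cI$ for some $c>0$ and every $i$. So the right-hand side
above is eventually positive, and $\sigma_i=1$.

\medskip

{\bf Step 2: The distances.} The numbers $\gamma_i=i(k-i)/2$ satisfy
$\gamma_0=\gamma_k=0$ and $2\gamma_i-\gamma_{i-1}-\gamma_{i+1}=1$. For
$1\le i\le k-1$, let $Y_i=\gamma_i/F_i$. By \eqref{toda2},
\begin{equation}\label{Y}
Y_i'=2\gamma_i-Y_iF_{i-1}-Y_iF_{i+1}+o(J)Y_i .
\end{equation}
The functions $Y_-=\min Y_i$ and $Y_+=\max Y_i$ are locally absolutely
continuous. Almost everywhere, each has the same derivative as any $Y_i$ that
realizes it.

If $Y_i=Y_-$, then $Y_iF_j\le\gamma_j$ for all $j$, and in particular
$JY_i\le C$. So \eqref{Y} gives $Y_-'\ge1-o(1)$, whence $Y_-\ge(1-o(1))s$ and
$J=O(1/s)$.

If $Y_i=Y_+$, then $Y_iF_j\ge\gamma_j$ for all $j$. So, for any
$\epsilon\in(0,1)$ and $s$ large, $Y_+'\le1+\epsilon Y_+/s$, that is,
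$(s^{-\epsilon}Y_+)'\le s^{-\epsilon}$. Hence $\limsup Y_+/s\le1/(1-\epsilon)$.

We conclude that $Y_i\sim s$ for each $i$. Thus
$z_{i+1}-z_i-\frac1\alpha\log s$ converges. Since $\bar z'=O(s^{-1-\delta})$, the
mean $\bar z$ converges too, and the proposition follows.\fin

\subsection{Decomposition into a sum of solitons}\label{subdec}

All we need to know about sums of solitons is the following time-independent
lemma.

\begin{lem}[Estimates near a decoupled sum]\label{static}
For each $k\ge0$, there are $\epsilon,C>0$ such that, for any signs, any centers
and any $q\in H^1$ with $J+\|q\|_{L^\infty}\le\epsilon$,
\begin{align}
\ip{Q_i}{Q_j}^2&\le CJ^{1+\delta}\qquad(i\ne j),\label{s1}\\
\|q\|_{H^1}^2&\le C\Big(\|G(K+q)\|_{H^{-1}}^2+J^{1+\delta}
+\sum_i\ip q{Z_i}^2\Big),\label{s2}\\
\Big|\ip{G(K+q)}{Q_i'}+\sum_{j\ne i}e_j\Phi(\zeta_j-\zeta_i)\Big|
&\le C\big(\|q\|^2+J^{1+\delta}\big).\label{s3}
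\end{align}
\end{lem}
The proof is in Appendix \ref{app}.

\medskip

\noindent{\it Proof of Proposition \ref{dec}}: There are four steps.

\medskip

{\bf Step 1: The gradient of the energy is square integrable.} We claim that
\begin{equation}\label{g}
g(s)=\|W_s\|^2+\|G(W)\|_{H^{-1}}^2\quad\mbox{satisfies}\quad
\int^\infty g(s)\,ds<\infty .
\end{equation}
Indeed, let
$v=(\alpha^2-\partial_\xi^2)^{-1}G(W)=(\alpha^2-\partial_\xi^2)^{-1}f(W)-W$. Then
$\ip{G(W)}v=\|v\|_{H^1}^2=\|G(W)\|_{H^{-1}}^2$. Also $\|v_s\|\le C\|W_s\|$,
because $W$ is bounded. By \eqref{mult} and \eqref{B},
\[
\frac d{ds}\ip{mW_s}v\ge\frac12\|G(W)\|_{H^{-1}}^2-C\|W_s\|^2 .
\]
By \eqref{start}, $\ip{mW_s}v$ is bounded and $\|W_s\|^2$ is integrable, which
proves \eqref{g}.

\medskip

{\bf Step 2: Decomposition along sequences.} Let $s_n\to\infty$ be arbitrary. By
\eqref{g}, there are $s_n'\in[s_n,s_n+1]$ with $g(s_n')\to0$. We pass to
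subsequences freely. The functions $W_n=W(s_n')$ are bounded in $H^1$, and weak
convergence in $H^1$ implies local uniform convergence. So every weak limit of
translates of $W_n$ solves $G(v)=0$.

Starting from $k=0$, suppose that we have $k$ sequences $\zeta_{i,n}$, with
mutual distances tending to infinity, such that
$W_n(\cdot+\zeta_{i,n})\rightharpoonup e_iQ$. Let $K_n$ be the corresponding sum.
If $\|W_n-K_n\|_{L^\infty}\not\to0$, choose points $\xi_n$ at which
$|W_n-K_n|\ge c>0$. Then $|\xi_n-\zeta_{i,n}|\to\infty$ for each $i$, and
$W_n(\cdot+\xi_n)$ has a nonzero weak limit. This provides one more sequence.
Since $k\|Q\|^2\le\sup_n\|W_n\|^2$, the process stops, and then
$\|W_n-K_n\|_{L^\infty}\to0$. After ordering the centers, \eqref{s2} gives
$\|W_n-K_n\|_{H^1}\to0$. Hence $E(s_n')\to kE(\kappa_0)$. As $E$ is monotone,
$E(s)\to kE(\kappa_0)$, and $k$ does not depend on the sequence.

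We now return to the times $s_n$. By \eqref{start}, $\|W(s_n)-W_n\|\to0$. So
$q_n=W(s_n)-K_n$, which is bounded in $H^1$, tends to $0$ in $L^2$ and in
$L^{p+1}$. Its $H^1$ product with $K_n$ equals
$\sum_ie_i\ip{q_n}{Q^p(\cdot-\zeta_{i,n})}$, and tends to $0$ as well. Therefore
\[
E(s_n)=kE(\kappa_0)+\tfrac12\|q_n\|_{H^1}^2+\tfrac12\|\sqrt m\,W_s(s_n)\|^2+o(1),
\]
and both norms tend to $0$. Since the sequence $s_n$ was arbitrary, the infimum
of $\|W(s)-K\|_{H^1}+J$ over all sums of $k$ solitons tends to $0$. Thus
\eqref{conv} holds for some signs $\tilde e_i(s)$ and centers $\tilde\zeta_i(s)$,
not yet known to be continuous.

\medskip

{\bf Step 3: Choice of the centers.} Consider the $C^1$ functions
\[
\psi(z,s)=\ip{W(s)}{Z(\cdot-z)},\qquad\Psi(z)=\ip Q{Z(\cdot-z)}.
\]
We have $\Psi(0)=0$ and $\Psi'(0)=1$. Fix $h_0>0$ with $\Psi'\ge\frac12$ on
$[-2h_0,2h_0]$. By Step 2, $\tilde e_i\psi(\tilde\zeta_i+\cdot,s)\to\Psi$ in
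$C^1([-2h_0,2h_0])$. So, for large $s$, $\psi(\cdot,s)$ has exactly one zero
$\zeta_i(s)$ within distance $2h_0$ of $\tilde\zeta_i(s)$. At this zero
$|\partial_z\psi|\ge\frac14$, and $\zeta_i-\tilde\zeta_i\to0$. In particular,
\eqref{conv} holds with the new centers.

Now $|W(\zeta_i(s),s)|\to Q(0)$, whereas $|W|\le Q(2h_0)+o(1)$ at points at
distance at least $2h_0$ from all the $\tilde\zeta_j$. Hence, for large $s$, the
$\zeta_i(s)$ are precisely the $k$ solutions $z$ of
\[
\psi(z,s)=0,\qquad|W(z,s)|>Q(h_0).
\]
By the implicit function theorem, they are $C^1$ functions of $s$, and
\begin{equation}\label{speed}
|\zeta_i'|\le4|\partial_s\psi|\le C\|W_s\| .
\end{equation}
Finally, $\tilde e_i(s)$ is the sign of the continuous nonvanishing function
$W(\zeta_i(s),s)$, so it is a constant $e_i$.

\medskip

{\bf Step 4: Size of the remainder.} Since $\ip W{Z_i}=\ip{Q_i}{Z_i}=0$ and
$|Z|\le CQ$, we have $|\ip q{Z_i}|\le C\sum_{j\ne i}\ip{Q_i}{Q_j}$. So
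\eqref{quad} follows from \eqref{s1}, \eqref{s2}, \eqref{g} and
\eqref{speed}.\fin

\subsection{Derivation of the equations for the centers}\label{subode}

{\it Proof of Proposition \ref{ode}}: Let
\[
\theta_i=\ip{mW_s}{Q_i'}+\ip q{B^*Q_i'},
\]
which tends to $0$ by \eqref{conv}. We apply \eqref{mult} with $v=Q_i'$ and use
$q_s=W_s+\sum_je_j\zeta_j'Q_j'$. The terms $\ip{W_s}{B^*Q_i'}$ cancel, and
\[
\theta_i'=\ip{G(W)}{Q_i'}+\sum_je_j\zeta_j'\ip{Q_j'}{B^*Q_i'}
-\zeta_i'\big(\ip{mW_s}{Q_i''}+\ip q{B^*Q_i''}\big).
\]
The first term is given by \eqref{s3}. By \eqref{B}, the term $j=i$ of the sum is
$\beta e_i\zeta_i'$. All other terms are $O(g+J^{1+\delta})$, by \eqref{s1} and
\eqref{quad}. Thus
\[
\beta\zeta_i'-e_i\theta_i'=\sum_{j\ne i}e_ie_j\Phi(\zeta_j-\zeta_i)+R_i,\qquad
|R_i|\le C(g+J^{1+\delta}).
\]
Let $\tilde R_i$ be $R_i$ truncated at the levels $\pm Cg$. Then $\tilde R_i$ is
integrable and $|R_i-\tilde R_i|\le CJ^{1+\delta}$. The functions
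\[
z_i(s)=\zeta_i(s)+\frac1\beta\Big(\int_s^\infty\tilde R_i-e_i\theta_i(s)\Big)
\]
have the required properties.\fin

\section{The case of a characteristic point}\label{sec4}

{\it Proof of Theorem \ref{main}}: Let $x_0\in\SSS$, and let $k$, $e_i$ and
$\zeta_i$ be given by Proposition \ref{dec}. If $k=0$, then $W(s)\to0$ uniformly
on $\R$. If $k=1$, then $\zeta_1$ converges by Proposition \ref{pos}, so $W(s)$
tends uniformly to a translate of $\pm Q$. In both cases $W(\xi,s)\to0$ as
$(|\xi|,s)\to(\infty,\infty)$, and (ii) of Proposition \ref{geo} gives
$x_0\in\RR$, a contradiction. Hence $k\ge2$.

Proposition \ref{pos} gives the alternation of the signs and, as
$\frac1\alpha=\frac{p-1}2$, estimate \eqref{centers}. By \eqref{iso}, the
convergence \eqref{conv} is \eqref{profile} with $d_i=-\tanh\zeta_i$.\fin

\appendix

\section{Estimates near a decoupled sum of solitons}\label{app}

Here we prove Lemma \ref{static}. We may assume that $J+\|q\|_{L^\infty}\le1$.
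Define the functions
\[
U=\max_jQ_j,\qquad V=\sum_jQ_j-U
\]
(both are $0$ if $k=0$). Since $Q\le Ce^{-\alpha|\xi|}$, we have $Q_iQ_j\le CJ$
for $i\ne j$. So $UV\le CJ$. Also $V\le kU$, and the integral of any positive
power of $U$ is bounded independently of the centers. If $\nu\ge1+\delta$ and
$\mu+\nu>2+2\delta$, it follows that
\[
\int U^\mu V^\nu\le C\int(UV)^{1+\delta}U^{\mu+\nu-2-2\delta}\le CJ^{1+\delta}.
\]
By the choice of $\delta$, this gives
\begin{equation}\label{UV}
\int\big(U^{2p-2}V^2+U^{p-1}V^2+UV^p\big)\le CJ^{1+\delta}.
\end{equation}
The function $f$ is homogeneous, $C^1$, and smooth near $\pm1$. Hence, for
$e=\pm1$ and $|r|\le(k+1)U$,
\begin{equation}\label{taylor}
|f(eU+r)-f(eU)|\le CU^{p-1}|r|,\qquad
|f(eU+r)-f(eU)-f'(U)r|\le CU^{p-2}r^2 .
\end{equation}
Finally, the equation of $Q$ gives
\begin{equation}\label{Gq}
G(K+q)=q''-\alpha^2q+f(K+q)-\sum_jf(e_jQ_j).
\end{equation}

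\medskip

\noindent{\bf Proof of \eqref{s1}.} We have
$\ip{Q_i}{Q_j}\le CJ^{2/3}\int(Q_iQ_j)^{1/3}\le CJ^{2/3}$, and
$1+\delta\le\frac43$.

\medskip

\noindent{\bf Proof of \eqref{s2}.} Let
$Lq=q''-\alpha^2q+\sum_jf'(Q_j)q$. By \eqref{Gq}, $G(K+q)=Lq+\omega q+R$, where
\[
\omega=\int_0^1f'(K+\tau q)\,d\tau-\sum_jf'(Q_j),\qquad
R=f(K)-\sum_jf(e_jQ_j).
\]
By \eqref{taylor}, $|R|\le CU^{p-1}V$, so $\|R\|^2\le CJ^{1+\delta}$ by
\eqref{UV}. Next, $|K+\tau q|$ differs from $U$ by at most $V+|q|$, and
$V\le CJ^{1/2}$. As $f'$ is even, continuous and zero at $0$, we get
$\|\omega\|_{L^\infty}\to0$ when $J+\|q\|_{L^\infty}\to0$.

Suppose that \eqref{s2} fails with $\epsilon=1/n$ and $C=n$, for some $q_n$ and
some centers $\zeta_{j,n}$. Then $v_n=q_n/\|q_n\|_{H^1}$ satisfies
\[
\|Lv_n\|_{H^{-1}}\to0,\qquad\ip{v_n}{Z_j}\to0\quad\mbox{for all }j,
\]
where $L$, $Z_j$ and $Q_j$ now depend on $n$. Any weak limit $v\in H^1$ of
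$v_n(\cdot+\zeta_{j,n})$ solves $v''-\alpha^2v+f'(Q)v=0$, as does $Q'$. The
Wronskian of $v$ and $Q'$ is constant and integrable, hence zero. So $v$ is a
multiple of $Q'$, and $\ip vZ=0$ forces $v=0$. Therefore
$v_n(\cdot+\zeta_{j,n})\to0$ locally uniformly, and $\int f'(Q_j)v_n^2\to0$. This
leads to the contradiction
\[
1=\|v_n\|_{H^1}^2=\sum_j\int f'(Q_j)v_n^2-\ip{Lv_n}{v_n}\to0 .
\]

\medskip

\noindent{\bf Proof of \eqref{s3}.} We have
$\ip{q''-\alpha^2q}{Q_i'}=-\ip{f'(Q_i)q}{Q_i'}$ and
$\ip{f'(Q_i)Q_j}{Q_i'}=-\Phi(\zeta_j-\zeta_i)$. So, by \eqref{Gq}, the left-hand
side of \eqref{s3} equals $|\ip{H}{Q_i'}|$, where
\[
H=f(K+q)-\sum_lf(e_lQ_l)-f'(Q_i)(K+q-e_iQ_i).
\]
In view of \eqref{UV}, it is enough to check that at every point
\begin{equation}\label{point}
|H|\,Q_i\le C\big(q^2+U^{p-1}V^2+UV^p\big).
\end{equation}
If $|q|\ge U$, then $|H|\le C|q|^p\le C|q|$ and $Q_i\le|q|$, so \eqref{point}
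holds. Otherwise, choose $j$ such that $Q_j=U$ at this point, and write
$K+q=e_jU+r$. Then $|r|\le|q|+V\le(k+1)U$ and $\sum_{l\ne j}Q_l^p\le V^p$.

- If $j=i$, the second bound in \eqref{taylor} gives
$|H|Q_i\le C(U^{p-2}r^2+V^p)U$.

- If $j\ne i$, then $Q_i\le V$, and the first bound in \eqref{taylor} gives
$|H|Q_i\le C(U^{p-1}|r|+V^p+V^{p-1}U)V$.

\noindent Both imply \eqref{point}, and Lemma \ref{static} is proved.\fin

\end{document}
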